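\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\Zdo}{\mathbb{Z}^{d+1}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\Eh}{\mathrm{E}_h}
\newcommand{\Ph}{\mathrm{P}_h}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\One}{\mathbf{1}}
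\newcommand{\Cl}{\mathrm{Cl}_\infty(V)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\df}{\stackrel{\Delta}{=}}

\title{A short proof of the almost sure CLT for stretched polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ioffe and Velenik that
the endpoint of a stretched polymer obeys an almost sure central limit theorem
(CLT) at very weak disorder in dimensions $d+1\geq4$. Almost sure convergence
comes from one martingale, one moment bound and the Borel--Cantelli lemma.
\end{abstract}

\section{Introduction and Results}

A directed polymer is a simple random walk on $\mathbb Z^d$ whose space-time
trajectory is reweighted by an i.i.d.\ potential. When $d\geq3$ and the
temperature is high, the potential does not change the behaviour of the walk on
large scales. Imbrie and Spencer~\cite{IS} proved diffusivity.
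Bolthausen~\cite{Bo} observed that the normalised partition function is a
martingale and obtained an almost sure CLT. Comets and Yoshida~\cite{CY} proved
a CLT in probability throughout the weak disorder phase.

A \emph{stretched} polymer is an arbitrary nearest-neighbour path in $\Zdo$,
with a force pulling on its free end. Such a path can return to parts of the
environment that it has already explored, and the partition function is no
longer a martingale in the length. Ioffe and Velenik~\cite{IV13} showed that the
almost sure CLT nevertheless holds at very weak disorder.

The purpose of this note is to give a simpler proof of their theorem. Apart from
textbook facts, the only result that we quote is the uniqueness of the infinite
cluster in Bernoulli percolation.

\subsection{Class of Models}

\noindent\textbf{Polymers.}
Let $\gamma=(\gamma_0,\dots,\gamma_n)$ be a nearest-neighbour path in $\Zdo$
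with $\gamma_0=0$. We write $|\gamma|=n$ for its length, $X(\gamma)=\gamma_n$
for its extension, and $\ell_\gamma(x)=\#\{1\leq m\leq n:\gamma_m=x\}$ for its
local times. Segments of a path are always translated so as to start at $0$.

\smallskip\noindent\textbf{Random Environment.}
Under $\bbP$, the variables $\{V(x)\}_{x\in\Zdo}$ are i.i.d.\ with values in
$[0,\infty]$. No moments are required. For $\beta\geq0$, put
$\xi(x)=\e^{-\beta V(x)}$, with $\xi(x)=0$ if $V(x)=\infty$. A site is
\emph{open} if $V(x)<\infty$. Almost surely, the open sites form at most one
infinite cluster~\cite{BK}, which we denote by $\Cl$. The shifts of the
environment $\omega$ are denoted by $\theta_x\omega$.

\smallskip\noindent\textbf{Weights and Path Measures.}
Given a force $h\in\bbR^{d+1}$, the quenched and annealed weights are
\[
q_h^\omega(\gamma)\df\frac{\e^{h\cdot X(\gamma)}}{(2d+2)^{|\gamma|}}
\prod_x\xi(x)^{\ell_\gamma(x)},\qquad
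q_h(\gamma)\df\bbE q_h^\omega(\gamma)
=\frac{\e^{h\cdot X(\gamma)-\Phi(\gamma)}}{(2d+2)^{|\gamma|}} .
\]
Here $0^0=1$, $\Phi(\gamma)=\sum_x\phi_\beta(\ell_\gamma(x))$ and
$\phi_\beta(\ell)=-\log\bbE\,\xi(0)^\ell$. The sums of these weights over paths
of length $n$ are $Q_n^\omega(h)$ and $Q_n(h)$. The corresponding probability
measures on paths of length $n$ are $\bbQ^\omega_{n,h}$ and $\bbQ_{n,h}$.

\smallskip\noindent\textbf{Very Weak Disorder.}
The strength of the disorder is measured by $\epsilon\df\phi_\beta(1)$. The
function $\phi_\beta$ is non-decreasing, and Jensen's inequality gives
\begin{equation}\label{eq:phi}
0\leq\phi_\beta(\ell)\leq\epsilon\ell,\qquad
0\leq\Phi(\gamma)\leq\epsilon|\gamma| .
\end{equation}
As in~\cite{IV13}, the disorder is called \emph{very weak} if $d\geq3$ and
$\epsilon<\zeta_d(|h|)$, for a suitable positive function $\zeta_d$ that does
not depend on the law of $V$. Our choice is~\eqref{eq:zeta} below.

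\subsection{The Result}

Set
\[
\lambda(h)\df\lim_{n\to\infty}\frac1n\log Q_n(h),\qquad
v\df\nabla\lambda(h),\qquad \Sigma\df\mathrm{Hess}[\lambda](h).
\]
The proof will show that, at very weak disorder, $\lambda$ is well defined and
analytic near $h$, that $v\neq0$, and that $\Sigma$ is positive definite.

\begin{bigthm}[Ioffe and Velenik~\cite{IV13}]\label{thm:A}
For every $d\geq3$ there is a function $\zeta_d:(0,\infty)\to(0,\infty)$ with
the following property. If $h\neq0$ and $\phi_\beta(1)<\zeta_d(|h|)$, then,
$\bbP$-a.s.\ on $\{0\in\Cl\}$:
\begin{itemize}
\item The ratio of partition functions has a strictly positive,
square-integrable limit,
\begin{equation}\label{eq:A1}
W=\lim_{n\to\infty}\frac{Q_n^\omega(h)}{Q_n(h)} .
\end{equation}
\item The extension obeys a law of large numbers,
\begin{equation}\label{eq:A2}
\sum_n\bbQ^\omega_{n,h}\Bigl(\Bigl|\frac{X(\gamma)}n-v\Bigr|>n^{-1/3}\Bigr)
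<\infty .
\end{equation}
\item For all $\alpha\in\bbR^{d+1}$ simultaneously,
\begin{equation}\label{eq:A3}
\lim_{n\to\infty}\bbQ^\omega_{n,h}
\Bigl(\exp\Bigl\{\frac{i\alpha}{\sqrt n}\cdot(X(\gamma)-nv)\Bigr\}\Bigr)
=\exp\bigl\{-\tfrac12\Sigma\alpha\cdot\alpha\bigr\}.
\end{equation}
\end{itemize}
\end{bigthm}

The threshold is not computed in~\cite{IV13} or here, and we make no numerical
comparison between the two. Its dependence on $|h|$ is discussed in
Remark~\ref{rem:zeta}.

Let us describe the earlier work. Flury~\cite{Fl} and Zygouras~\cite{Zy} proved
that the quenched and annealed exponential rates agree at small disorder. A CLT
in probability for paths ending on a hyperplane was obtained in~\cite{IV12}. The
proof of Theorem~\ref{thm:A} in~\cite{IV13}, surveyed in~\cite{Io}, first passes
to cone-confined paths by means of the Ornstein--Zernike theory of~\cite{IV08}.
It then combines an expansion in the manner of Sinai~\cite{Si}, a pointwise
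$\bbL_2$ estimate resting on~\cite{IV12}, and McLeish's maximal inequality for
mixingales~\cite{Mc}. Three correction terms and their cross terms have to be
controlled along sparse subsequences and then across the gaps.

We use none of these steps. Instead, for a polymer of length $n$, we average out
the environment beyond a hyperplane at distance $n^{1/3}$ from the origin. What
remains is asymptotically a martingale times an annealed quantity. There is a
single correction term, and its $p$-th moment involves only those $p$-tuples of
paths in which \emph{every} path meets another one beyond the hyperplane. For
$p=30$ this moment is summable in $n$, so no maximal inequality is needed. To
control the interaction between the paths, we cut them into irreducible pieces
and charge each intersection to the longer piece. This reduces the problem to
one random walk and a fixed set having at most one point in each hyperplane.

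Several ingredients are borrowed. Irreducible bridges go back to
Kesten~\cite{Ke}, and Lemma~\ref{lem:cut} is the classical regeneration
structure of a walk with drift (compare~\cite{SZ}). Its use for the annealed
polymer, including the renewal argument for Lemma~\ref{lem:ann},
follows~\cite{Fl,Zy,IV08,IV12}. That the distant environment can be averaged out
at weak disorder is a theme of~\cite{CY}. Quenched CLTs for walks in random
environments were derived from intersection estimates in~\cite{BS,BZ}, and
Lemma~\ref{lem:thin} is close to \cite[Lemma~3.3]{BZ}. The exponential moment in
Lemma~\ref{lem:overlap} is obtained by Khas'minskii's argument~\cite{Kh}.

\subsection{Irreducible Decomposition and Basic Partition Functions}

Fix $d\geq3$ and $h\neq0$. Positive constants $c,C$ may change from line to
line and depend only on $d$ and $|h|$. Terms $O(\cdot)$ and $o(\cdot)$ may
depend on all fixed parameters, but are uniform in the path and in $\omega$.

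By lattice symmetry we may assume that $h_1\geq|h|/\sqrt{d+1}$. Write
$x=(x^\parallel,x^\perp)\in\mathbb Z\times\mathbb Z^d$, and call
$x^\parallel=x\cdot\sfe_1$ the \emph{level} of $x$. Let $\Ph$ be the law of the
random walk $S$ started at $0$ that takes the unit step $\sfe$ with probability
$\e^{h\cdot\sfe-\lambda_0}/(2d+2)\geq c$, where
\begin{equation}\label{eq:lambda0}
\lambda_0\df\log\Bigl(\frac1{d+1}\sum_i\cosh h_i\Bigr)
\geq\log\Bigl(1+\frac{|h|^2}{2d+2}\Bigr).
\end{equation}

A time $m\geq0$ is a \emph{cut time} of a finite or infinite path $\gamma$ if
$\gamma_i^\parallel\leq\gamma_m^\parallel$ for all $i\leq m$ and
$\gamma_i^\parallel>\gamma_m^\parallel$ for all $i>m$. Let $T_0<T_1<\cdots$ be
the cut times of $S$, and put $T_{-1}=0$. For $j\geq0$, define the
\emph{pieces}, their lengths and the cut points by
\[
\eta_j\df S_{[T_{j-1},T_j]},\qquad \tau_j\df T_j-T_{j-1},\qquad Y_j\df S_{T_j},
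\]
and let $\calG_j=\sigma(\eta_0,\dots,\eta_j)$. The \emph{sites of the $j$-th
piece} are the $S_m$ with $T_{j-1}<m\leq T_j$. Different pieces have no site in
common, and $Y_j^\parallel\geq j$. The $2d+1$ paths with step sequences
$(\sfe_1)$ and $(\sfe_1,\pm\sfe_i)$, $2\leq i\leq d+1$, will be called
\emph{elementary}.

\begin{lemma}\label{lem:cut}
Under $\Ph$ there are a.s.\ infinitely many cut times, the pieces are
independent, and $\eta_1,\eta_2,\dots$ have the same law. Each elementary path
has probability at least $c$ under this law, and $\Ph(\tau_0=0)\geq c$. There is
$\nu=\nu(d,|h|)>0$ such that $\Eh\e^{2\nu\tau_j}\leq C$ for all $j$.
\end{lemma}

\begin{proof}
The level of $S$ has drift at least $c$. The probability that it ever descends
by $j$ is $r^j$, where $r=\e^{-2h_1}\leq1-c$. A level $L\geq0$ carries a cut
point exactly when the walk does not return to it after first reaching level
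$L+1$. If the walk does return, let $L+H$ be the highest level reached before
the return. Then the levels $L,\dots,L+H-1$ carry no cut point, and we test the
level $L+H$ in the same way. Since $\Ph(\text{return},H=j)\leq r^j$,
\[
\Eh[\e^{sH};\text{return}]\leq r+\sum_{j\geq1}(\e^{sj}-1)r^j\leq\frac{1+r}2
\]
for some $s=s(d,|h|)>0$. By the strong Markov property, the first level
$\Lambda_L\geq L$ that carries a cut point satisfies
$\Eh\e^{s(\Lambda_L-L)}\leq(1-r)\sum_{m\geq0}(\frac{1+r}2)^m=2$. In particular,
there are infinitely many cut times. The cut time $T$ at level $\Lambda_1$
satisfies
\begin{equation}\label{eq:T}
\Ph(T\geq n)\leq\Ph(\Lambda_1\geq cn)+\Ph(S_n^\parallel\leq cn)\leq C\e^{-cn}.
\end{equation}

Let $\calF_0$ consist of the finite paths whose only cut time is $|\gamma|$, and
$\calF$ of the paths of positive length whose cut times are exactly $0$ and
$|\gamma|$. These are the possible values of $\eta_0$ and of $\eta_j$, $j\geq1$.
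For $\gamma^0\in\calF_0$ and $\gamma^1,\dots,\gamma^j\in\calF$, the event
$\{\eta_0=\gamma^0,\dots,\eta_j=\gamma^j\}$ means that the walk follows these
paths in turn and then stays strictly above the level it has reached. Its
probability is therefore
\[
\Ph(\tau_0=0)\prod_{i=0}^j\Ph\bigl(S_{[0,|\gamma^i|]}=\gamma^i\bigr),
\qquad\text{where}\quad\Ph(\tau_0=0)=(1-r)\Ph(S_1=\sfe_1)\geq c .
\]
As the elementary paths lie in $\calF$, this proves all claims but the last. The
last follows from~\eqref{eq:T}, because $\tau_0\leq T$, and $\tau_1=T$ on the
event $\{\tau_0=0\}$, which is independent of $\tau_1$.
\end{proof}

From now on we assume that $\epsilon\leq\nu/8$. By~\eqref{eq:phi} and the
intermediate value theorem, there is $\mu\in[0,\epsilon]$ such that the weight
$a(\gamma)\df\e^{\mu|\gamma|-\Phi(\gamma)}$ satisfies $\Eh a(\eta_1)=1$. Put
$\kappa=\Eh a(\eta_0)$. Let $\bfP$ be the law of $S$ under which the pieces are
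independent, with densities $a/\kappa$ (for $\eta_0$) and $a$ (for the others)
with respect to their laws under $\Ph$. Since
$\e^{-\epsilon|\gamma|}\leq a(\gamma)\leq\e^{\epsilon|\gamma|}$ and
$\kappa\geq\Ph(\tau_0=0)\geq c$,
\begin{equation}\label{eq:tails}
\bfE\,\e^{\nu\tau_j}\leq C\ \text{ for all $j$},\qquad
\bfP(\eta_1=\gamma)\geq c\ \text{ for elementary $\gamma$}.
\end{equation}

Given $n$, let $J$ be the index with $T_{J-1}\leq n<T_J$. The unfinished piece
is accounted for by the factor
\[
\rho_n\df\frac{a(S_{[T_{J-1},n]})}{a(\eta_J)},\qquad
0<\rho_n\leq\e^{\epsilon\tau_J}.
\]
Now $\tau_j$ is independent of $T_{j-1}$, and at most $s$ cut times lie in
$(n-s,n]$. Hence
\begin{equation}\label{eq:rho}
\bfE\rho_n^4\leq\bfE\,\e^{4\epsilon\tau_0}
+\sum_{j\geq1}\bfE\bigl[\e^{4\epsilon\tau_j};\,n-\tau_j<T_{j-1}\leq n\bigr]
\leq\bfE\,\e^{4\epsilon\tau_0}+\bfE\bigl[\tau_1\e^{4\epsilon\tau_1}\bigr]\leq C .
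\end{equation}
Because different pieces share no site,
$a(S_{[0,n]})=\rho_n\prod_{j\leq J}a(\eta_j)$. Summing over the values of $J$,
we get, for any function $F$ of the first $n$ steps,
\begin{equation}\label{eq:repr}
\sum_{|\gamma|=n}F(\gamma)q_h(\gamma)
=\e^{n(\lambda_0-\mu)}\,\Eh\bigl[F\,a(S_{[0,n]})\bigr]
=\kappa\,\e^{n(\lambda_0-\mu)}\,\bfE[F\rho_n].
\end{equation}

Let $\ell_n(x)$ be the local time of $S_{[0,n]}$ at $x$. The environment enters
through the weights
\[
w_n^k\df\prod_{x:\,x^\parallel\leq k}\xi(x)^{\ell_n(x)}\,
\e^{\phi_\beta(\ell_n(x))},\qquad w_n\df w_n^\infty .
\]
Here $n,k\in\{0,1,\dots,\infty\}$ are not both infinite, so that only finitely
many factors differ from $1$. For a fixed path, the factors are independent and
have mean one under $\bbP$. The basic partition functions are
\[
t_n^\omega(z)\df\bfE\bigl[\e^{z\cdot S_n}\rho_nw_n\bigr],\qquad
\bft_n(z)\df\bfE\bigl[\e^{z\cdot S_n}\rho_n\bigr],\qquad z\in\mathbb C^{d+1}.
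\]
Since $q_h^\omega=q_hw_n$ on paths of length $n$, \eqref{eq:repr} gives
\begin{equation}\label{eq:ratio}
\frac{t_n^\omega(z)}{\bft_n(0)}
=\frac1{Q_n(h)}\sum_{|\gamma|=n}\e^{z\cdot X(\gamma)}q_h^\omega(\gamma).
\end{equation}
We shall deduce Theorem~\ref{thm:A} from the following statement.

\begin{bigthm}\label{thm:B}
At very weak disorder there is a random variable $W\geq0$, with $\bbE W=1$ and
$\bbE W^2<\infty$, such that for each $\alpha\in\bbR^{d+1}$, $\bbP$-a.s.,
\[
\lim_{n\to\infty}\e^{-i\sqrt n\,\alpha\cdot v}\,
\frac{t_n^\omega(i\alpha/\sqrt n)}{\bft_n(0)}
=W\exp\bigl\{-\tfrac12\Sigma\alpha\cdot\alpha\bigr\}.
\]
\end{bigthm}

\section{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}

\subsection{Three Main Inputs}

The next three lemmas require only $\epsilon\leq\nu/8$. They are proved in
Section~\ref{sec:inputs}.

\paragraph{Annealed asymptotics.}
Let $\bft_n^0(z)\df\bfE[\e^{z\cdot S_n}\rho_n\,|\,\tau_0=0]$ be the partition
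function started from a cut point.

\begin{lemma}\label{lem:ann}
There are $\varrho>1$ and analytic functions $g,A,B$ on a neighbourhood $\calU$
of $0$ in $\mathbb C^{d+1}$, with $g(0)=0$ and $A(0)=B(0)>0$, such that,
uniformly on $\calU$,
\begin{equation}\label{eq:ann}
\bft_n(z)=A(z)\e^{ng(z)}+O(\varrho^{-n}),\qquad
\bft_n^0(z)=B(z)\e^{ng(z)}+O(\varrho^{-n}).
\end{equation}
For real $z\in\calU$ one has $\lambda(h+z)=\lambda_0-\mu+g(z)$. Moreover,
$v=\nabla g(0)$ is non-zero and $\Sigma=\mathrm{Hess}[g](0)$ is positive
definite.
\end{lemma}

\paragraph{Thin sets.}
Call $R\subset\Zdo$ \emph{thin} if it has at most one point on each level. The
set of cut points of any path is thin. The next lemma is the only place where
$d\geq3$ is used.

\begin{lemma}\label{lem:thin}
For every thin set $R$, all $i,j\geq0$ and all $r\geq1$,
\[
\bfP\bigl(\dist(Y_{i+j},R)\leq r\,\big|\,\calG_i\bigr)
\leq Cr^{d+1}(1+j)^{-3/2}.
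\]
\end{lemma}

\paragraph{An overlap estimate.}
Fix $p=30$. Let $S^1,\dots,S^p$ be independent paths (\emph{replicas}), with
joint law $\bfP^{\otimes p}$.

\begin{lemma}\label{lem:overlap}
There are a function $\calI=\calI(S^1,\dots,S^p)\geq0$ and a number
$b_*=b_*(d,|h|)>0$ such that, for all $m\leq p$ and all $n,k_1,\dots,k_m$ for
which the weights are defined,
\begin{equation}\label{eq:overlap}
\bbE\prod_{i=1}^mw_n^{k_i}(S^i)\leq\e^{\epsilon\calI}
\qquad\text{and}\qquad
\bfE^{\otimes p}\e^{b_*\calI}\leq C .
\end{equation}
\end{lemma}

We can now define the threshold:
\begin{equation}\label{eq:zeta}
\zeta_d(|h|)\df\min\Bigl\{\frac\nu8,\ \frac{b_*}4,\
\log\Bigl(1+\frac{|h|^2}{2d+2}\Bigr)\Bigr\}.
\end{equation}
Until the end of Section~\ref{sec:corr} we assume that $\epsilon<\zeta_d(|h|)$.
By~\eqref{eq:lambda0}, this implies $\lambda(h)=\lambda_0-\mu>0$.

\subsection{A Martingale and the Asymptotics of $t_n^\omega$}

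The following bound says that the environment above level $n^{1/3}$ can be
averaged out. It is proved in Section~\ref{sec:corr}.

\begin{proposition}\label{prop:corr}
Let $n\geq3$ and $k=\lfloor n^{1/3}\rfloor$. Let $F$ be a function of the first
$n$ steps with $|F|\leq1$. Then the correction term
$\Delta_n\df\bfE[F\rho_n(w_n-w_n^k)]$ satisfies
\[
\bbE|\Delta_n|^{30}\leq Cn^{-15/14}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The sequence $M_k\df\bfE\,w_\infty^k$ is a non-negative martingale of mean one
for the filtration $\sigma\{V(x):x^\parallel\leq k\}$. By~\eqref{eq:overlap}
with $m=2$, $\bbE M_k^2\leq\bfE^{\otimes p}\e^{\epsilon\calI}\leq C$. Hence
$M_k$ converges a.s.\ and in $\bbL_2$ to some $W\geq0$ with $\bbE W=1$.

Fix $\alpha$, and put $z=i\alpha/\sqrt n$, $F=\e^{z\cdot(S_n-nv)}$,
$k=\lfloor n^{1/3}\rfloor$ and $\chi=B(0)\e^{-\Sigma\alpha\cdot\alpha/2}$. Since
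$\bft_n(0)\to B(0)$, we must show that $\bfE[F\rho_nw_n]\to\chi W$ a.s.
Proposition~\ref{prop:corr} and the Borel--Cantelli lemma give $\Delta_n\to0$
a.s., so we may replace $w_n$ by $w_n^k$.

After time $T_k$ the path stays above level $k$. Thus $w_\infty^k$ is a function
of $\eta_0,\dots,\eta_k$, and it equals $w_n^k$ on the event
$D_n\df\{T_k\leq n^{2/5}\}\in\calG_k$. Given $\calG_k$, the path after $T_k$ has
law $\bfP(\,\cdot\,|\,\tau_0=0)$. So, on $D_n$, \eqref{eq:ann} gives
\begin{align*}
\bfE[F\rho_n\,|\,\calG_k]&=\e^{z\cdot(Y_k-nv)}\,\bft^0_{n-T_k}(z)\\
&=B(z)\exp\bigl\{z\cdot Y_k-T_kg(z)+n(g(z)-z\cdot v)\bigr\}+o(1)=\chi+o(1),
\end{align*}
because $|Y_k|\leq T_k\leq n^{2/5}$ and
$g(z)=z\cdot v-\frac1{2n}\Sigma\alpha\cdot\alpha+O(n^{-3/2})$. As the weights
are non-negative, it follows that
\[
\bigl|\bfE[F\rho_nw_n^k]-\chi M_k\bigr|
\leq o(1)M_k+\bfE\bigl[(\rho_nw_n^k+\chi w_\infty^k)\One_{D_n^c}\bigr].
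\]
By~\eqref{eq:rho}, the last term has $\bbP$-mean
$\bfE[(\rho_n+\chi)\One_{D_n^c}]=O(\bfP(D_n^c)^{1/2})$. This is summable in $n$,
since $\bfP(D_n^c)\leq C^{k+1}\e^{-\nu n^{2/5}}$ by~\eqref{eq:tails}. The last
term therefore tends to zero a.s. Since $M_k\to W$, the theorem follows.
\end{proof}

\subsection{Positivity, LLN and Quenched CLT}

We now prove Theorem~\ref{thm:A}. By~\eqref{eq:ratio} and Theorem~\ref{thm:B}
with $\alpha=0$, the ratio $W_n\df Q_n^\omega(h)/Q_n(h)$ converges a.s.\ to $W$.

\paragraph{Positivity.}
(Compare \cite[Section~4.5]{IV12}.) Put $W(x)=W(\theta_x\omega)$.
By~\eqref{eq:repr} and~\eqref{eq:ann},
$Q_{n+1}(h)/Q_n(h)\to\e^{\lambda(h)}>1$. Decomposing $Q_{n+1}^{\theta_x\omega}(h)$
according to the first step, we obtain, a.s.\ for all $x$,
\[
\e^{\lambda(h)}W(x)=\frac1{2d+2}\sum_{|\sfe|=1}\e^{h\cdot\sfe}\,
\xi(x+\sfe)\,W(x+\sfe).
\]
Call $x$ \emph{good} if it is open and $W(x)>0$. The identity shows that
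$W(x)>0$ if and only if $x$ has a good neighbour. In particular, the whole open
cluster of a good site is good. Since $\bbE W=1$, good sites exist with positive
probability, and hence a.s.\ by ergodicity. If $x$ lies in a finite open
cluster, every path of positive weight from $x$ stays in that cluster. Then
$Q_n^{\theta_x\omega}(h)$ is bounded while $Q_n(h)\to\infty$, so $x$ is not
good. By uniqueness of the infinite cluster, the set of good sites is a.s.\
equal to $\Cl$. This completes the proof of~\eqref{eq:A1}.

\paragraph{Law of large numbers.}
Let $\Gamma_n=\{|X(\gamma)-nv|>n^{2/3}\}$. For $z=\pm\sfe_i/\sqrt n$,
\eqref{eq:repr} and~\eqref{eq:ann} give
$\bbQ_{n,h}(\e^{z\cdot(X(\gamma)-nv)})=O(1)$. By Markov's inequality,
\[
\bbE\bigl[W_n\bbQ^\omega_{n,h}(\Gamma_n)\bigr]=\bbQ_{n,h}(\Gamma_n)
=O\bigl(\e^{-cn^{1/6}}\bigr).
\]
Hence $\sum_nW_n\bbQ^\omega_{n,h}(\Gamma_n)<\infty$ a.s., which
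gives~\eqref{eq:A2} on $\{W>0\}$.

\paragraph{Central limit theorem.}
By~\eqref{eq:ratio}, Theorem~\ref{thm:B} and Fubini's theorem, a.s.\ on
$\{W>0\}$ the convergence~\eqref{eq:A3} holds for Lebesgue-almost every
$\alpha$. This is enough for the usual proof of L\'evy's continuity theorem.
Indeed, tightness requires only the integrals of the characteristic functions
over small cubes, and every limit law has a characteristic function that is
Gaussian almost everywhere, hence everywhere. So the laws converge weakly,
and~\eqref{eq:A3} holds for all $\alpha$. \qed

\begin{remark}\label{rem:zeta}
In \cite[Lemma~2.1]{IV13} the function $\zeta_d$ is also said to be
non-decreasing. No positive threshold in Theorem~\ref{thm:A} can have this
property. To see this, let $\xi(0)$ be non-degenerate, so that
$m\df\bbE\sqrt{\xi(0)}<\sqrt{\bbE\xi(0)}$, and take $h=s\sfe_1$. A path visits
at least $X(\gamma)^\parallel$ distinct sites after time $0$. Hence
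$\bbE\sqrt{q_h^\omega(\gamma)}\leq(2d+2)^{-|\gamma|/2}
(m\e^{s/2})^{X(\gamma)^\parallel}$. Summing over $\gamma$, and bounding $Q_n(h)$
from below by the weight of the straight path, we get
\[
\bbE\sqrt{W_n}\leq
\Bigl(\frac{m+2d\,\e^{-s/2}+m^{-1}\e^{-s}}{\sqrt{\bbE\xi(0)}}\Bigr)^n .
\]
Thus, however small $\epsilon$ is, $W_n\to0$ a.s.\ once $s$ is large enough.
\end{remark}

\section{The Correction Term}\label{sec:corr}

This section proves Proposition~\ref{prop:corr}. By taking real and imaginary
parts, we may assume that $F$ is real. Then
\[
\bbE\Delta_n^p=\bfE^{\otimes p}\Bigl[K\prod_{i=1}^p(F\rho_n)(S^i)\Bigr],
\qquad K\df\bbE\prod_{i=1}^p\bigl(w_n(S^i)-w_n^k(S^i)\bigr).
\]

\paragraph{Isolated replicas do not contribute.}
Say that two replicas \emph{meet} if some site of level greater than $k$ is
visited by each of them at some time in $\{1,\dots,n\}$. Let $\calE$ be the
event that every replica meets another one. We have
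\[
w_n-w_n^k=w_n^k\Bigl(\prod_{x:\,x^\parallel>k}\xi(x)^{\ell_n(x)}
\e^{\phi_\beta(\ell_n(x))}-1\Bigr).
\]
If $S^i$ meets no other replica, then its bracket has $\bbP$-mean zero and is
independent of all the other factors in $K$. So $K=0$ outside $\calE$. On
$\calE$, we expand the product and use~\eqref{eq:overlap} to get
$|K|\leq2^p\e^{\epsilon\calI}$. By H\"older's inequality, \eqref{eq:rho} and
$4\epsilon\leq b_*$,
\begin{equation}\label{eq:holder}
\bbE\Delta_n^p\leq2^p\bigl(\bfE\rho_n^4\bigr)^{p/4}
\bigl(\bfE^{\otimes p}\e^{4\epsilon\calI}\bigr)^{1/4}\,
\bfP^{\otimes p}(\calE)^{1/2}\leq C\,\bfP^{\otimes p}(\calE)^{1/2}.
\end{equation}

\paragraph{The probability of $\calE$.}
Put $s=(\log n)^2$. By~\eqref{eq:tails}, outside an event of probability at most
$Cn\e^{-\nu s}$, the pieces with indices $0,\dots,n$ of all the replicas have
length at most $s$. These pieces cover the first $n$ steps. Suppose that this is
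the case, and that $S^i$ meets $S^{i'}$ at a site $x$ of the $j$-th piece of
$S^i$. Then $k<x^\parallel\leq(j+1)s$. Also, $x$ is within distance $s$ both of
the cut point $Y_j^i$ of $S^i$ and of the set $R^{i'}$ of cut points of
$S^{i'}$. So the event
\[
E_{i,i'}\df\bigl\{\dist(Y_j^i,R^{i'})\leq2s\ \text{ for some $j$ with }
j+1>k/s\bigr\}
\]
occurs. Since $R^{i'}$ is thin, Lemma~\ref{lem:thin} bounds the conditional
probability of $E_{i,i'}$, given all replicas other than $S^i$, by
\[
Cs^{d+1}\sum_{j+1>k/s}(1+j)^{-3/2}\leq Cs^{d+3/2}k^{-1/2}\leq Cn^{-1/7}.
\]

Let $E_i^-=\bigcup_{i'<i}E_{i,i'}$ and $E_i^+=\bigcup_{i'>i}E_{i,i'}$. If
$E_i^-\cup E_i^+$ occurs for every $i$, then at least $p/2$ of the events
$E_i^-$ occur, or at least $p/2$ of the events $E_i^+$ do. The event $E_i^-$ is
determined by $S^1,\dots,S^i$, and has conditional probability at most
$Cn^{-1/7}$ given $S^1,\dots,S^{i-1}$. Hence any prescribed $p/2$ of these
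events occur together with probability at most $Cn^{-p/14}$. Revealing the
replicas in the opposite order gives the same bound for the events $E_i^+$.
Therefore
\[
\bfP^{\otimes p}(\calE)\leq Cn\e^{-\nu s}+Cn^{-p/14}\leq Cn^{-15/7},
\]
and the proposition follows from~\eqref{eq:holder}. \qed

\section{Proof of the Three Inputs}\label{sec:inputs}

\subsection{Renewal: proof of Lemma~\ref{lem:ann}}

For $j=0,1$, let $\eta_{j,m}$ be the path formed by the first $m$ steps of
$\eta_j$, and define
\[
F_j(u,z)=\bfE\bigl[u^{\tau_j}\e^{z\cdot X(\eta_j)}\bigr],\qquad
G_j(u,z)=\bfE\Bigl[\,\sum_{0\leq m<\tau_j}u^m\e^{z\cdot X(\eta_{j,m})}\,
\frac{a(\eta_{j,m})}{a(\eta_j)}\Bigr].
\]
The ratio is at most $\e^{\epsilon\tau_j}$. So, by~\eqref{eq:tails}, these
functions are analytic for $|u|<\e^{\nu/4}$ and $|z|<\nu/4$. Summing over the
values of $J$ gives, for small $|u|$,
\[
\sum_{n\geq0}u^n\bft_n^0(z)=\frac{G_1}{1-F_1},\qquad
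\sum_{n\geq0}u^n\bft_n(z)=G_0+\frac{F_0G_1}{1-F_1}.
\]
Since $\bfP(\tau_1=1)>0$, the only zero of $1-F_1(\cdot,0)$ in the closed unit
disc is $u=1$. It is simple, because $\partial_uF_1(1,0)=\bfE\tau_1>0$. Choose
$\varrho\in(1,\e^{\nu/4})$ such that there is no other zero with
$|u|\leq\varrho$. By Rouch\'e's theorem and the implicit function theorem, for
small $z$ the function $1-F_1(\cdot,z)$ is bounded away from zero on
$|u|=\varrho$ and has exactly one zero $u=\e^{-g(z)}$ inside. This zero is
simple, $g$ is analytic, and $g(0)=0$. The residue theorem now
yields~\eqref{eq:ann}, with $B=G_1/(u\,\partial_uF_1)$ and $A=F_0B$, both
evaluated at this zero. In particular $A(0)=B(0)=G_1(1,0)/\bfE\tau_1>0$.

For real $z$ the zero is real, by uniqueness. So~\eqref{eq:repr}
and~\eqref{eq:ann} give $\lambda(h+z)=\lambda_0-\mu+g(z)$ for small real $z$.
Differentiating the identity $\bfE\,\e^{z\cdot X(\eta_1)-g(z)\tau_1}=1$ at
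$z=0$, we find
\[
v=\frac{\bfE X(\eta_1)}{\bfE\tau_1},\qquad
\Sigma\alpha\cdot\alpha
=\frac{\bfE\bigl[(\alpha\cdot(X(\eta_1)-\tau_1v))^2\bigr]}{\bfE\tau_1}.
\]
Thus $v\cdot\sfe_1>0$. If $\Sigma\alpha\cdot\alpha=0$, the elementary paths give
$\alpha_1=\alpha\cdot v$ and $\alpha_1\pm\alpha_i=2\alpha\cdot v$ for all
$i\geq2$, whence $\alpha=0$. \qed

\subsection{Thin sets: proof of Lemma~\ref{lem:thin}}

The increment $Z_j=Y_{i+j}-Y_i$ is independent of $\calG_i$, and is a sum of $j$
independent copies of $X(\eta_1)$. The lattice points within distance $r$ of $R$
are covered by $Cr^{d+1}$ translates of $R$, and translates of thin sets are
thin. It is therefore enough to show that $\bfP(Z_j\in R)\leq Cj^{-d/2}$ for all
thin $R$ and all $j\geq1$.

For $y\in[-\pi,\pi]^d$ and $L\in\mathbb Z$, let
$f_y(L)=\bfE[\e^{iy\cdot Z_1^\perp};\,Z_1^\parallel=L]$. We apply Fourier
inversion in the transverse coordinates. Since the points of $R$ have distinct
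levels,
\[
\bfP(Z_j\in R)\leq\sum_{x\in R}\int_{[-\pi,\pi]^d}
\bigl|f_y^{*j}(x^\parallel)\bigr|\,\mathrm dy
\leq\int_{[-\pi,\pi]^d}\|f_y\|_{\ell^1(\mathbb Z)}^j\,\mathrm dy .
\]
By~\eqref{eq:tails}, the law of $Z_1$ gives mass at least
$c_0=c_0(d,|h|)>0$ to the endpoint of each elementary path. All these endpoints
have level $1$. Separating this mass from the rest, we obtain
\[
\|f_y\|_{\ell^1(\mathbb Z)}
\leq1-(2d+1)c_0+c_0\Bigl|1+2\sum_{l=1}^d\cos y_l\Bigr|\leq1-c|y|^2 .
\]
The integral is thus at most $\int_{\bbR^d}\e^{-cj|y|^2}\mathrm dy=Cj^{-d/2}$.
\qed

\subsection{Overlaps: proof of Lemma~\ref{lem:overlap}}

For a path $S$ and a thin set $R$, put
\[
I(S,R)\df\tau_0+\sum_{j\geq1}\tau_j\One_{\{\dist(Y_{j-1},R)\leq2\tau_j\}} .
\]
We take $\calI\df\sum_{i\neq i'}I(S^i,R^{i'})$, where $R^{i'}$ is the set of cut
points of $S^{i'}$.

\paragraph{Charging the longer piece.}
With $\ell^i(x)$ denoting the local time of $S^i_{[0,n]}$ at $x$ if
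$x^\parallel\leq k_i$, and $0$ otherwise,
\[
\log\bbE\prod_{i=1}^mw_n^{k_i}(S^i)
=\sum_x\Bigl\{\sum_{i=1}^m\phi_\beta(\ell^i(x))
-\phi_\beta\Bigl(\sum_{i=1}^m\ell^i(x)\Bigr)\Bigr\}.
\]
Fix a site $x$ with $\ell^i(x)>0$ for some $i$. In each such replica, $x$ is a
site of exactly one piece. Let $i_*$ be a replica for which this piece is
shortest. By monotonicity of $\phi_\beta$ and~\eqref{eq:phi}, the term in braces
is at most $\epsilon\sum_{i\neq i_*}\ell^i(x)$.

Consider one of the visits counted in this last sum, and suppose that it belongs
to the $j$-th piece of $S^i$, of length $\tau$. If $j\geq1$, then $x$ is within
distance $\tau$ of $Y^i_{j-1}$. By the choice of $i_*$, it is also within
distance $\tau$ of $R^{i_*}$. So, whether $j=0$ or $j\geq1$, the whole length of
the piece is counted in $I(S^i,R^{i_*})$. A piece of length $\tau$ makes only
$\tau$ visits in all. The total number of visits counted, over all sites $x$, is
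therefore at most $\calI$. This proves the first inequality
in~\eqref{eq:overlap}.

\paragraph{The exponential moment.}
Fix a thin set $R$ and $0<b\leq\nu/2$. Then
\[
\e^{bI(S,R)}=\e^{b\tau_0}\prod_{j\geq1}(1+U_j),\qquad
U_j\df(\e^{b\tau_j}-1)\One_{\{\dist(Y_{j-1},R)\leq2\tau_j\}},
\]
and $U_j$ is $\calG_j$-measurable. Since $\tau_j$ is independent of
$\calG_{j-1}$, Lemma~\ref{lem:thin} and~\eqref{eq:tails} give, for all $i\geq0$,
\[
\bfE\Bigl[\sum_{j>i}U_j\,\Big|\,\calG_i\Bigr]
\leq C\,\bfE\bigl[(\e^{b\tau_1}-1)\tau_1^{d+1}\bigr]\sum_{j\geq0}(1+j)^{-3/2}
\leq Cb .
\]
Choose $b=b(d,|h|)$ so that the right-hand side is at most $1/2$. We expand the
product and sum out the indices one at a time, starting with the largest:
\[
\bfE\Bigl[\prod_{j\geq1}(1+U_j)\,\Big|\,\calG_0\Bigr]
=\sum_{l\geq0}\ \sum_{1\leq j_1<\dots<j_l}
\bfE\bigl[U_{j_1}\cdots U_{j_l}\,\big|\,\calG_0\bigr]
\leq\sum_{l\geq0}2^{-l}=2 .
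\]
Hence $\bfE\,\e^{bI(S,R)}\leq2\,\bfE\,\e^{b\tau_0}\leq C$, uniformly over thin
sets $R$. Conditioning on $S^{i'}$, we get
$\bfE^{\otimes p}\e^{bI(S^i,R^{i'})}\leq C$ for $i\neq i'$. H\"older's
inequality over the $p(p-1)$ ordered pairs now gives the second inequality
in~\eqref{eq:overlap}, with $b_*=b/p^2$. \qed

\end{document}
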